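# Exact energy relaxation due to electron–electron scattering in the limit of strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a non-equilibrium occupation of localized orbitals relaxes under the full many-body dynamics when the disorder $W$ is large. The hopping $J$ and the interaction strength $U_0$ are fixed and arbitrary. The change of the energy distribution is $W^{-3}$ times an explicit collision integral, in which an integrated Bessel function replaces the golden rule. For finite-range interactions we prove this in any dimension, uniformly in the system size, up to times given by any power of $W$. For the Coulomb interaction we prove it at every fixed size and for all times. In a chain the inelastic relaxation grows as $U_0^{3/2}t^{1/2}$ and saturates on the time scale $W^2/(U_0J^2)$, at a value linear in $U_0$. The interaction exponent is therefore anomalous, and it crosses over from $3/2$ to $1$.

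---

How electrons exchange energy once disorder has localized them is a basic question in the physics of disordered solids. It underlies the slow dynamics of electron glasses, the debate on many-body localization [1], and the lifetime of optical excitations. Quantitative answers have mostly come from kinetic approximations or from small-system numerics. In this paper we obtain one from the many-body Schrödinger equation.

Weak disorder accelerates Coulomb scattering [2]. For strong disorder, Varga, Thomas, Meier and Koch [3] integrated a Boltzmann equation on a ring of 20 sites. They found a rate that falls with disorder and grows with a power of $U_0$ smaller than two. Bozsoki, Varga and Schomerus [4] used a factorized equation of motion instead, obtained an exponent near $1.6$, and left its origin open. Later numerics found a broad distribution of orbital relaxation times [5]. Heuristic theories attribute the slow dynamics to isolated resonances, which cut off the golden rule [6–9]. This is the picture that we make exact.

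Rigorous work has shown that thermalization and the spreading of correlations are slower than any power of $1/W$ [10,11]. It has also established localization in chains, assuming limited level attraction or special coupling distributions [12]. These results bound the relaxation. To our knowledge, its actual size and time dependence have not been derived.

We treat only the strong-disorder side of the problem, and we study populations rather than phases. As in Ref. [4], the populations refer to the non-interacting orbitals, whereas Ref. [3] used Hartree–Fock orbitals. We use no kinetic approximation, level broadening or assumption on level statistics.

We consider spinless electrons on a periodic cubic lattice of $N=L^d$ sites, $L\ge5$, with $\hbar=1$ and $H=H_1+H_2$,

$$
H_1=W\sum_i\omega_in_i+J\sum_{i,j}A_{ij}c_i^\dagger c_j,\qquad H_2=\frac12\sum_{i\ne j}V_{ij}n_in_j. \tag{1}
$$

Here $A$ is the adjacency matrix, $J>0$, and the $\omega_i$ are independent and uniform in $I=[-\frac12,\frac12]$. The interaction $V_{ij}=V(|i-j|)$ is a real function of the periodic distance. A compensating background only adds a function of the particle number and is omitted. Set $\lambda=1/W$ and $h=\mathrm{diag}(\omega)+\lambda JA$, and let a hat denote second quantization. Then $\mathcal H=H/W=\hat h+\lambda H_2$.

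Let $e_1\le\dots\le e_N$ be the eigenvalues of $h$, and let $n_\alpha$ be the occupations of its orbitals. For a smooth real function $\varphi$ put $X_\varphi=\sum_\alpha\varphi(e_\alpha)n_\alpha$. The excitation fills the orbitals independently with probabilities $f(e_\alpha)$, where $0<f<1$ is any smooth profile, for instance a Gaussian. The initial state is thus $\rho=e^{X_g}/\mathrm{Tr}\,e^{X_g}$ with $g=\ln[f/(1-f)]$. The change of the energy distribution is measured by

$$
Q(t)=\frac1N\,\mathbb E\,q(t),\qquad q(t)=\mathrm{Tr}\,\rho\,[X_\varphi(t)-X_\varphi], \tag{2}
$$

where $X(t)=e^{iHt}Xe^{-iHt}$ and $\mathbb E$ is the disorder average.

The answer involves the Rabi probability and its integral over the detuning,

$$
P(y,m,t)=\frac{4m^2}{y^2+4m^2}\sin^2\frac{t\sqrt{y^2+4m^2}}2,\qquad
\mathcal K(m,t)=\int_{\mathbb R}P\,dy=\pi|m|\,B(2|m|t). \tag{3}
$$

Here $B(x)=\int_0^x\mathcal J_0$, and $\mathcal J_0$ is the Bessel function. This integral is familiar from inhomogeneously broadened two-level systems [13]. It follows by differentiating in $t$ and using $\int_{\mathbb R}\sin(x\cosh s)\,ds=\pi\mathcal J_0(x)$. For $x>0$ we have $0<B(x)\le\min(x,2)$, and $B(\infty)=1$.

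With $\bar f=\int_If$, define the elastic term as a sum over bonds $\langle ij\rangle$,

$$
\mathcal A(t)=-\mathcal K(J,t)\,\frac{\bar f(1-\bar f)}N\sum_{\langle ij\rangle}\sum_{l\ne i,j}(V_{il}-V_{jl})^2\int_If'\varphi'. \tag{4}
$$

The inelastic term is a sum over ordered quadruples of distinct sites, labelled $1,\dots,4$,

$$
\mathcal B(\tau)=\frac1{8N}\sum_{1234}\int_{I^4}d^4\omega\;\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,\mathcal K(\mu,\tau)\,F\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2). \tag{5}
$$

Here $f_1=f(\omega_1)$ and so on, and

$$
F=f_1f_2(1-f_3)(1-f_4)-(1-f_1)(1-f_2)f_3f_4,
$$

$$
\mu=\frac{J^2A_{13}A_{24}(V_{12}+V_{34}-V_{14}-V_{23})}{(\omega_1-\omega_3)(\omega_2-\omega_4)}-(3\leftrightarrow4).
$$

On the energy shell, both $F$ and the last factor in (5) are $O(\min\{|\omega_1-\omega_3|,|\omega_1-\omega_4|\})$. The integrand is therefore bounded uniformly in $\tau$, and $\mathcal B$ is continuous on $[0,\infty]$.

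**Theorem.** *As $W\to\infty$,*

$$
W^3Q(t)-\mathcal A(t)-\mathcal B(t/W^2)\longrightarrow0. \tag{6}
$$

*(a) For fixed $L$ and any $V$, the convergence is uniform in $t\ge0$.*

*(b) If $V$ has finite range, then for every $n$ it is uniform in $L\ge5$ and $0\le t\le W^n$.*

The proof has four steps. We write $q$ as a quadratic form, discard samples with two simultaneous resonances, evaluate the single resonances, and remove the dependence on the volume. In the first three steps $L$ is fixed, and constants $C$ may depend on $L,d,J,V,f,\varphi$. Levels are compared only at equal particle number.

For the first step, note that $H$, $\rho$ and $X_\varphi$ are real symmetric matrices in the site basis, so $q(t)=q(-t)$. Hence

$$
q(t)=-\tfrac12\mathrm{Tr}\,[\rho(t)-\rho][X_\varphi(t)-X_\varphi]
=-4\sum_{\{\psi,\chi\}}\rho_{\psi\chi}(X_\varphi)_{\psi\chi}\sin^2\frac{Wt(E_\psi-E_\chi)}2, \tag{7}
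$$

where the sum runs over unordered pairs from a real eigenbasis of $\mathcal H$. Both $\rho$ and $X_\varphi$ commute with $\hat h$, and both are diagonal in the site basis up to $O(\lambda)$. Their commutators with $\mathcal H$ are therefore $O(\lambda^2)$, which gives

$$
|\rho_{\psi\chi}|+|(X_\varphi)_{\psi\chi}|\le C\lambda^2/|E_\psi-E_\chi|. \tag{8}
$$

Let $\hat N_\alpha=\sum_{\beta>\alpha}n_\beta$ and $Z_\alpha=\sup_t\|\hat N_\alpha(t)-\hat N_\alpha\|$. Summation by parts expresses $X_\varphi$ as $\sum_\alpha[\varphi(e_{\alpha+1})-\varphi(e_\alpha)]\hat N_\alpha$ plus a conserved term. The same applies to $X_g$, and $\|\rho(t)-\rho\|\le C\|X_g(t)-X_g\|$. If $\delta_\alpha$ is the $\alpha$th spacing of the ordered $\omega_i$, then $e_{\alpha+1}-e_\alpha\le\delta_\alpha+C\lambda$. The first form of (7) now yields

$$
\sup_t|q(t)|\le C\sum_\alpha(\delta_\alpha+\lambda)^2Z_\alpha^2. \tag{9}
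$$

In the second step we discard multiple resonances. A *move* is a nonzero difference $k=\sigma'-\sigma$ of two configurations in $\{0,1\}^N$ with equal particle number. Let $\mathcal R_\eta$ be the event that two linearly independent moves satisfy $|k\cdot\omega|<\eta$. We claim that, for small $\eta$ and $\lambda$,

$$
\mathbb E\big[1_{\mathcal R_\eta}\sup_t|q(t)|\big]\le C\eta^{1/4}\lambda^3, \tag{10}
$$

with $C$ independent of $\eta$ and $\lambda$.

Fix $\alpha$ and the ordering of the $\omega_i$. Take a large constant $M$ and a number $\kappa\ge M^N$. Suppose first that $a\le\delta_\alpha<2a$, where $a$ is one of $\kappa\lambda,2\kappa\lambda,4\kappa\lambda,\dots$ There are only $N-1$ spacings. So for some $b\in\{a,a/M,\dots,a/M^{N-1}\}$, each spacing is either *wide* ($\ge b$) or *narrow* ($<b/M$). Note that $\lambda\le b/M$ and that $\delta_\alpha$ is wide. Fixing $b$ and the set of wide spacings confines $\omega$ to a convex *cell* of volume $O(a)$. For each $a$ the number of cells is bounded.

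Within a cell, sites joined by narrow spacings form *shells* $c$. The corresponding groups of eigenvalues of $h$ are at least $b/2$ apart. By the resolvent contour formula, their spectral projections $\pi_c$ differ from the projections onto the sites of $c$ by $O(\lambda/b)$, and have $\omega$-derivatives $O(1/b)$. Let $\Pi_p$ project onto the sector with shell populations $\hat\pi_c=p_c$. The operator $\hat N_\alpha$ is constant on each sector.

For $c\ne c'$ we have $\|\pi_c|i\rangle\langle i|\pi_{c'}\|=O(\lambda/b)$. Each factor $n_i$ in $H_2$ thus moves at most one particle between shells, at a cost $O(\lambda/b)$. Consequently

$$
\mathcal H=Y_0+Y_1+Y_2,\qquad\|Y_1\|\le C\lambda^2/b,\qquad\|Y_2\|\le C\lambda^3/b^2.
$$

Here $Y_0=\sum_p\Pi_p\mathcal H\Pi_p$, the operator $Y_1$ collects the blocks that transfer one particle between two shells, and $Y_2$ is the rest.

In sector $p$ the spectrum of $Y_0$ lies within $Cb/M$ of $\sum_cp_c\omega_c$, where $\omega_c$ is any site energy in shell $c$. For large $M$, sectors connected by $Y_1$ are therefore $b/2$ apart in energy. The equation $[Y_0,S]=Y_1$ then has an anti-Hermitian solution with $\|S\|\le C\lambda^2/b^2$, and

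$$
e^S\mathcal He^{-S}=Y_0+Y',\qquad\|Y'\|\le C\lambda^3/b^2.
$$

Let $\gamma$ be the least distance between eigenvalues of $Y_0$ in different sectors. If $\|Y'\|\le\gamma/4$, each $\Pi_p$ lies within $C\|Y'\|/\gamma$ of a spectral projection of $Y_0+Y'$, where $C$ depends only on the dimension [14]. Such projections are conserved for all times. Once $M$ is fixed, $b$ is comparable to $a$, and we obtain

$$
Z_\alpha\le C\left[\frac{\lambda^2}{a^2}+\min\Big(1,\frac{\lambda^3}{a^2\gamma}\Big)\right]. \tag{11}
$$

To estimate $\gamma$, move $\omega$ along an integer vector $v$ that has a constant value $v_c$ on each shell. An eigenvalue $E$ of $Y_0$ in sector $p$, with eigenvector $\psi$, has the derivative

$$
\dot E=\langle\psi,\hat v\psi\rangle+2\,\mathrm{Re}\,\langle\dot\Pi_p\psi,\mathcal H\psi\rangle=\sum_cp_cv_c+O(1/M).
$$

Indeed $\hat v=\sum_cv_c\hat\pi_c+O(\lambda/b)$. Moreover $\dot\Pi_p\psi$ is orthogonal to the sector, so only $Y_1+Y_2$ enters the second term, which is $O(\lambda^2/b^2)$. We use only finitely many $v$, chosen independently of $M$.

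Let $E'$ belong to another sector $p'$, and suppose $\sum_c(p_c-p'_c)v_c\ne0$. For large $M$, the difference $E-E'$ is then monotone with slope at least $1/2$ in magnitude. Since the cell is convex, the set $|E-E'|<\theta$ has length $O(\theta)$ on each line in direction $v$. We use this fact in two ways.

First let $c,c'$ be the shells on either side of $\delta_\alpha$. If $p-p'$ is supported on these two shells, then $|E-E'|\ge b/2$. Otherwise we can choose $v$ with $v_c=v_{c'}$. The spacing $\delta_\alpha$ is constant along such lines, so those meeting the cell have cross-section $O(a)$. Thus

$$
\mathrm{Prob}(\text{cell},\ \gamma<\theta)\le Ca\theta\qquad(\theta<b/2).
$$

Second, take $v_c=p_c-p'_c$. The span of two independent moves contains a unit vector $k_*$ orthogonal to $v$. If both moves are resonant, then $|k_*\cdot\omega|\le C\eta$, and this quantity is constant along the lines. Thus

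$$
\mathrm{Prob}(\text{cell}\cap\mathcal R_\eta,\ \gamma<\theta)\le C\eta\theta\qquad(\theta>0).
$$

We integrate the square of (11) against either bound. In the first case the part $\gamma\ge b/2$ contributes at most $C\lambda^6/a^3\le C\lambda^4/a$. The result is

$$
\mathbb E\big[1_{\text{cell}\cap\mathcal R_\eta}(\delta_\alpha+\lambda)^2Z_\alpha^2\big]\le C\big[\lambda^4/a+\min(a,\eta)\lambda^3\big].
$$

The sum over the dyadic values $a\le1$ is at most $C\lambda^3[\kappa^{-1}+\eta\ln(1/\eta)]$.

It remains to consider $\delta_\alpha<\kappa\lambda$. One of the two resonant moves is linearly independent of the functional $\delta_\alpha$. This part of $\mathcal R_\eta$ therefore has probability at most $C\kappa\lambda\eta$, and it contributes at most $C\kappa^3\eta\lambda^3$ to the expectation of (9). Choosing $\kappa=\eta^{-1/4}$ proves (10).

In the third step we work outside $\mathcal R_\eta$, and constants may depend on $\eta$. If all moves satisfy $|k\cdot\omega|\ge\eta/4$, then (7) and (8) give $q=O(\lambda^4)$. Otherwise exactly one pair $\pm k$ has $|k\cdot\omega|<\eta/4$, and every other move has $|k'\cdot\omega|\ge\eta$.

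The vectors $\sigma+k$ and $\sigma-k$ cannot both be configurations. The unperturbed levels therefore form singlets and doublets $\{\sigma,\sigma+k\}$, with different groups at least $\eta$ apart. By (8), pairs from different groups contribute $O(\lambda^4)$. Only the doublets remain.

We use degenerate perturbation theory in the following form [15]. Suppose the entries of a diagonal matrix form groups a fixed distance apart, and add a Hermitian perturbation of norm $O(\epsilon)$. The groups can be decoupled by a rotation whose generator is $O(\epsilon)$ and has no elements inside a group. The diagonal blocks then change by $O(\epsilon^2)$. The construction is analytic in the parameters, so the error terms for $\mathcal H$ below may be differentiated in $\omega$.

As coordinates we take $z=k\cdot\omega$ and all the $\omega_l$ except one with $k_l\neq0$. The Jacobian is one. Let $\omega^\circ$ be the point obtained by setting $z=0$. Throughout $|z|<\eta/4$, the other moves keep $|k'\cdot\omega|>\eta/2$.

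Suppose first that $k$ moves at least two particles. Then all site energies are well separated, and the orbitals $\phi_i$ are labelled by sites. For $i\ne j$, first-order perturbation theory gives

$$
\phi_i(l)\phi_j(l)=\frac{\lambda JA_{ij}}{\omega_i-\omega_j}(\delta_{lj}-\delta_{li})+O(\lambda^2). \tag{12}
$$

In the orbital basis $\rho$ and $X_\varphi$ are diagonal, and the off-diagonal part of $\mathcal H$ is $O(\lambda^2)$. Inserting (12) into the antisymmetrized matrix element of $\lambda H_2$ gives $\pm\lambda^3\mu+O(\lambda^4)$ for the process $12\to34$. For moves of more than two particles the element vanishes, and we set $\mu=0$.

After decoupling, the doublet has detuning $\Omega=z+O(\lambda)$ and coupling $m=\pm\lambda^3\mu+O(\lambda^4)$. Its blocks of $\rho$ and $X_\varphi$ remain diagonal up to $O(\lambda^4)$. With $\sigma'=\sigma+k$, its term in (7) is

$$
P(\Omega,m,Wt)\,(\rho_{\sigma\sigma}-\rho_{\sigma'\sigma'})\,[(X_\varphi)_{\sigma'\sigma'}-(X_\varphi)_{\sigma\sigma}]+O(\lambda^4). \tag{13}
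$$

Let $z_0=O(\lambda)$ be the zero of $\Omega$, and put $z=z_0+\lambda^3y$. Then $\Omega/\lambda^3\to y$ and $m/\lambda^3\to\pm\mu(\omega^\circ)$, locally uniformly in $y$ and with two derivatives. The rescaled time is $\lambda^3Wt=t/W^2=\tau$, and $P\le C/(1+y^2)$. The $z$ integral of (13) thus produces $\lambda^3\mathcal K(\mu,\tau)$. Summing over the occupations of the other orbitals turns the difference of probabilities into $F$. Each pair $\pm k$ corresponds to eight ordered quadruples. This gives the integrand of (5).

Suppose next that $k$ moves one particle between sites $i$ and $j$. We use the site basis and put $z=\omega_i-\omega_j=\lambda y$. The other occupations $\sigma_l$ enter through

$$
u=\sum_{l\ne i,j}(V_{il}-V_{jl})\sigma_l,\qquad w=\prod_{l\ne i,j}f(\omega_l)^{\sigma_l}[1-f(\omega_l)]^{1-\sigma_l}.
$$

To first order, $\varphi(h)_{ij}=\lambda JA_{ij}[\varphi(\omega_i)-\varphi(\omega_j)]/(\omega_i-\omega_j)$, and likewise for $g$. Also $f(1-f)g'=f'$. Let $T=\frac y2s^z+JA_{ij}s^x$, with Pauli matrices $s^x,s^z$ acting on the doublet. Up to multiples of the identity and errors $O(\lambda^2)$, locally uniformly in $y$, the decoupled blocks are

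$$
\mathcal H\simeq\lambda\big(T+\tfrac u2s^z\big),\qquad X_\varphi\simeq\lambda\varphi'(\omega_i^\circ)\,T,\qquad\rho\simeq\lambda wf'(\omega_i^\circ)\,T.
$$

In the eigenbasis of the first matrix, the off-diagonal element of $T$ has modulus $|u|JA_{ij}/\sqrt{(y+u)^2+4J^2A_{ij}}$. To leading order, the term of this doublet in (7) is therefore

$$
-\lambda^2wu^2f'(\omega_i^\circ)\varphi'(\omega_i^\circ)\,P(y+u,JA_{ij},t). \tag{14}
$$

The exact term is bounded by $C\lambda^2/(1+y^2)$. For bounded $y$ this follows from the blocks above. For large $|y|$ it follows from (8), because the splitting exceeds $\lambda|y|/2$. Integration over $dz=\lambda\,dy$ produces $\lambda^3\mathcal K(J,t)$ for neighbors and $o(\lambda^3)$ for other pairs. The disorder average of $w$ describes independent occupations with mean $\bar f$. Since $\sum_{l\ne i,j}(V_{il}-V_{jl})=0$, the mean of $u^2$ is its variance. This gives (4).

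We must check that both limits are uniform in time. Take any sequence $\lambda\to0$ with arbitrary times. Pass to a subsequence along which $t$ and $\tau$ converge in $[0,\infty]$. If the relevant time ($\tau$ in (13), $t$ in (14)) has a finite limit, dominated convergence applies.

If it diverges, write $\sin^2x=(1-\cos2x)/2$. The amplitude multiplying this factor converges in $L^1(dy)$. Its limit can be approximated by a smooth function with compact support away from zero detuning. There the rescaled exact splitting converges, with two derivatives, to a function with nonzero slope. One integration by parts shows that the cosine contributes nothing in the limit. What remains is $\mathcal K$ at infinite time, as required.

Dominated convergence in the remaining coordinates now gives (4) and (5), with the integrals restricted to $\omega^\circ\notin\mathcal R_\eta$. The integrands are bounded uniformly in time, and the omitted part of each hyperplane has measure $O(\eta)$. Letting $\eta\to0$ and using (10) proves (a).

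In the fourth step let $V$ have range $r_0\ge1$. Constants are now independent of $L$. We adapt the local normal-form technique of Refs. [10,11]. By translation invariance,

$$
Q(t)=\mathbb E\,\mathrm{Tr}\,\rho\,[O(t)-O],\qquad O=\tfrac12\sum_j\varphi(h)_{0j}(c_0^\dagger c_j+c_j^\dagger c_0).
$$

Cut off $\varphi$ and $f$ outside the spectrum, write them as Fourier integrals, and expand $e^{ish}$ through third order in $\lambda JA$. The error is $O(\lambda^4)$ in operator norm. We may thus replace $O$ by an operator $\tilde O$ that involves only sites and energies within distance three of the origin. By Wick's theorem, expectations in $\rho$ of bounded operators in a fixed box likewise depend, up to $O(\lambda^4)$, only on energies within distance three of that box.

Put $\ell=2n+9$. For large $L$, surround the support of $\tilde O$ by eight disjoint concentric layers of thickness $10\ell r_0$. Call a layer *good* if $|k\cdot\omega|\ge\lambda^{1/2}$ for all moves supported in it. Each layer is bad with probability $O(\lambda^{1/2})$, independently of the others. Except with probability $O(\lambda^4)$ there is a good layer, and we take the innermost one.

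Let $D=\sum_i\omega_in_i$. We construct $S=\sum_{r=1}^\ell\lambda^rS_r$ so that conjugation by $e^S$ makes the terms of $\mathcal H$ contained in this layer diagonal through order $\lambda^\ell$. At order $r$ the conjugated operator is $[S_r,D]+F_r$, where $F_r$ consists of nested commutators formed from the earlier generators.

Every off-diagonal monomial of $F_r$ is an eigenoperator of $[\,\cdot\,,D]$, with eigenvalue $\pm k\cdot\omega$ for some move $k$. We cancel it by dividing by this eigenvalue. By induction, $F_r$ and $S_r$ are sums of even operators of diameter at most $rr_0$, and

$$
\|F_r\|+\|[S_r,D]\|\le C\lambda^{-(r-1)/2},\qquad\|S_r\|\le C\lambda^{-r/2}.
$$

Conjugating the full $\mathcal H$ affects only boundedly many terms. Truncation at order $\ell$ therefore leaves an error $O(\lambda^{(\ell+1)/2})$.

The truncated operator has three kinds of terms. There are diagonal terms of diameter at most $\ell r_0$ inside the layer. There are terms supported within $(\ell+1)r_0$ of its interior, and terms supported within that distance of its exterior. Let $Y_{\rm in}$ be the sum of the interior terms and of the diagonal terms that meet this neighborhood of the interior. Because the layer is thick, all remaining terms commute with $Y_{\rm in}$ and with $\tilde O$. The generator $S$ also commutes with $\tilde O$. Duhamel's formula gives

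$$
\tilde O(t)=e^{-S}e^{iWtY_{\rm in}}\,\tilde O\,e^{-iWtY_{\rm in}}e^S+O\big(Wt\,\lambda^{(\ell+1)/2}\big).
$$

For $t\le W^n$ the error is $O(\lambda^4)$. The main term involves only sites and energies in a fixed box. Hence there is an $L_0$ such that $Q(t)$ is the same for all $L\ge L_0$, up to $O(\lambda^4)$. For large $L_0$, the functions $\mathcal A$ and $\mathcal B$ are also the same for all such $L$. Applying (a) to the finitely many sizes $L\le L_0$ proves (b). ∎

We now turn to the consequences. The inelastic term retains the structure of a collision integral. It vanishes for $\varphi=1$ and $\varphi=\omega$, which expresses conservation of particles and energy. For $\varphi=g$ its integrand is nonpositive, because $F$ has the sign of $g_1+g_2-g_3-g_4$. The first-order change of the entropy, $-\mathcal B$, is thus nonnegative. If $\mu\not\equiv0$ and $\tau>0$, it vanishes only when $g$ is affine on $I$, that is, when $f$ is a Fermi–Dirac distribution.

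For the chain, a scattering event consists of hops on two disjoint bonds $(0,1)$ and $(r,r+1)$, in equal or opposite directions. If $\nu$ is the energy transfer in units of $W$, then $|\mu|=J^2|\Delta_r|/\nu^2$. Here $\Delta_r=V(r-1)-2V(r)+V(r+1)$, with distances taken on the ring. Equation (5) becomes

$$
\mathcal B(\tau)=-\pi J^2\sum_{r=2}^{L-2}|\Delta_r|\int_{-1}^1d\nu\,\frac{G(\nu)}{\nu^2}\,B\!\left(\frac{2J^2|\Delta_r|\tau}{\nu^2}\right), \tag{15}
$$

where $G(\nu)=\int d\omega_1d\omega_4\,F\,(\varphi_1+\varphi_2-\varphi_3-\varphi_4)$. In this integral $\omega_3=\omega_1+\nu$ and $\omega_2=\omega_4+\nu$, and all four energies lie in $I$. The ratio $G(\nu)/\nu^2$ is bounded, and as $\nu\to0$ it tends to

$$
G_0=\iint_{I^2}d\omega_1d\omega_4\,f_1(1-f_1)f_4(1-f_4)\,(g_1'-g_4')(\varphi_1'-\varphi_4').
$$

The Boltzmann equation amounts to replacing $B(x)$ by $x$, which gives a change proportional to $U_0^2t$. But for $G_0\ne0$ the coefficient then diverges as $\int d\nu/\nu^2$. Processes with small energy transfer saturate first, so there is no regime linear in $\tau$.

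The correct onset follows by rescaling $\nu$ with $(2J^2|\Delta_r|\tau)^{1/2}$. Dominated convergence applies because $B(x)\le\min(x,2)$, and

$$
\int_{\mathbb R}B(y^{-2})\,dy=2\int_0^\infty x^{-1/2}\mathcal J_0(x)\,dx=\sqrt2\,\frac{\Gamma(1/4)}{\Gamma(3/4)}.
$$

We obtain the two limits

$$
\mathcal B(\tau)=-2\pi\frac{\Gamma(1/4)}{\Gamma(3/4)}\,J^3G_0\,\tau^{1/2}\sum_{r=2}^{L-2}|\Delta_r|^{3/2}+o(\tau^{1/2})\qquad(\tau\to0), \tag{16}
$$

$$
\mathcal B(\infty)=-\pi J^2\sum_{r=2}^{L-2}|\Delta_r|\int_{-1}^1\frac{G(\nu)}{\nu^2}\,d\nu. \tag{17}
$$

If $V$ is proportional to $U_0>0$, the elastic transient is exactly quadratic in $U_0$ and settles on the time scale $1/J$. The subsequent change grows as $U_0^{3/2}J^3t^{1/2}/W^4$. More precisely, let $\epsilon_W\to0$ be the uniform error in (6). Since $\mathcal A(t)-\mathcal A(\infty)=O(t^{-1/2})$, Eq. (16) gives the leading behavior of $W^3Q(t)-\mathcal A(\infty)$ throughout the window $\max(W,\epsilon_W^2W^2)\ll t\ll W^2$, provided $G_0\neq0$. The growth ends on the time scale $W^2/(U_0J^2)$, at a value of order $U_0J^2/W^3$.

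The exponent $3/2$ is close to the value $1.6$ found in Ref. [4]. That work used approximate dynamics and a different definition of the rate, so the agreement is only suggestive. Reference [3] attributed the anomaly to the dependence of the Hartree–Fock orbitals on $U_0$. Here it arises although the orbitals do not depend on $U_0$ at all.

The two standard interactions are easily compared. For nearest-neighbor repulsion, the sums in (16) and (17) are $2U_0^{3/2}$ and $2U_0$. For $V(r)=U_0/r$ we have $\Delta_r=2U_0/[r(r^2-1)]$ away from the antipode, and as $L\to\infty$ the sums tend to about $0.45\,U_0^{3/2}$ and exactly $U_0$. In this limit the Coulomb plateau is one half of the short-range plateau. The ordering is opposite to that of the Boltzmann rates in Ref. [3], because only the curvature of the potential couples two localized hops.

In summary, we have derived the leading relaxation of the energy distribution at strong disorder, far from equilibrium and without expanding in $U_0/J$. Scattering drives the distribution towards the Fermi–Dirac form, but the change stops at order $W^{-3}$. For finite-range interactions it stays there for longer than any power of $W$, in any dimension and at any system size. In a chain its interaction exponent crosses over from $3/2$ to $1$.

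Two questions remain open. For the unscreened Coulomb interaction we have taken $W\to\infty$ before $L\to\infty$, and we have not shown that these limits commute. We have also not treated moderate disorder, where resonances overlap and the rate found in Ref. [3] passes through its maximum. It would be interesting to learn whether the same isolated resonances determine the dephasing of an optical polarization.

---

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] B. L. Altshuler and A. G. Aronov, in *Electron–Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, 1985).

[3] I. Varga, P. Thomas, T. Meier, and S. W. Koch, Phys. Rev. B **68**, 113104 (2003); cond-mat/0211206.

[4] P. Bozsoki, I. Varga, and H. Schomerus, arXiv:0708.3328.

[5] L. Vidmar, B. Krajewski, J. Bonča, and M. Mierzejewski, arXiv:2105.09336.

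[6] A. L. Burin, cond-mat/0611387.

[7] I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, arXiv:1512.01807.

[8] P. J. D. Crowley and A. Chandran, arXiv:2012.14393; S. J. Garratt, S. Roy, and J. T. Chalker, arXiv:2107.12387.

[9] A. Haldar, T. Scoquart, F. Alet, and N. Laflorencie, arXiv:2601.05177.

[10] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, Physica A **631**, 129245 (2023).

[11] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[12] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); D. S. Borgnia *et al.*, arXiv:2612.43760; *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[13] L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, 1975).

[14] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II; S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
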